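\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Schub}{{\mathfrak S}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\wb}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Schubert problems and integer power series]{Schubert problems solved \\ by integer power series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Let $G$ be a split, simply connected, simple algebraic group and let $X = G/P$ be one of its flag varieties. A \emph{Schubert problem} on $X$ asks for the intersection of several Schubert varieties, each placed relative to its own flag. For general flags in characteristic zero the corresponding cells meet transversally \cite{kleiman}, so intersection numbers count actual points. This accounts for many positivity statements about degeneracy loci. For example, the quiver coefficients of Buch and Fulton \cite{BF}, whose non-negativity was proved in \cite{KMS, BFR}, are intersection numbers of this kind \cite{BSY}.

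Kleiman's theorem leaves three questions open. Which flags are general? What happens in positive characteristic? Over which field are the solutions defined? We answer all three, for a large class of problems, with a single formula. Write down a reduced word for the longest element of the Weyl group several times in a row, call the result $(i_1,i_2,\dots)$, and form the product
\begin{equation} \label{eqn:intro}
  \varphi_{i_1}\!\begin{pmatrix} 1 & -q^{-1} \\ q & 0 \end{pmatrix}
  \varphi_{i_2}\!\begin{pmatrix} 1 & -q^{-2} \\ q^2 & 0 \end{pmatrix}
  \varphi_{i_3}\!\begin{pmatrix} 1 & -q^{-3} \\ q^3 & 0 \end{pmatrix} \cdots ,
\end{equation}
where $\varphi_i : \SL_2 \to G$ belongs to the $i$'th simple root. Our flags are the standard flag, its translates by the partial products that end with a complete reduced word, and the opposite flag.

Our first theorem says that these flags are in general position whenever $0<|q|<1$ for some non-archimedean absolute value. One may take $q = 2$ in $\Q$, or $q = t$ in $\F_p(t)$. The intersections may have any dimension, and in types $A$, $D$, $E$ the characteristic is arbitrary. Our second theorem says that in these types, when the intersection is expected to be finite, \emph{every solution is a Laurent series in $q$ with integer coefficients, and the solutions stay distinct modulo every prime}. Both theorems are proved with an independent variable in each factor of (\ref{eqn:intro}). The flags are then generic, so it is the general Schubert problem that is solved by integer power series.

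The results apply to all Schubert problems on Grassmannians and on the other cominuscule varieties. They apply to all problems on an arbitrary $G/P$ that are Levi-movable in the sense of Belkale and Kumar \cite{BK}. They also apply to a class of problems on flag manifolds of type $A$ which contains the monotone problems of \cite{RSSS} and problems computing all quiver coefficients.

The closest earlier work is Vakil's Schubert induction \cite{vakil}. It shows that a Schubert problem on a Grassmannian has instances with only real solutions, and likewise for many other fields. The flags come from a sequence of degenerations and are not specified. Transversality for general flags in positive characteristic was studied by Sottile \cite{sottile}. It was proved for Grassmannians by Belkale \cite{belkale} and Vakil, and recently for all of type $A$ by Hodges and Yin \cite{HY}. The known explicit flags belong to characteristic zero. Flags osculating a rational normal curve give proper intersections on Grassmannians \cite{EH}. If they osculate at real points, then the finite intersections are real and transverse, by a theorem of Mukhin, Tarasov, and Varchenko \cite{MTV}; see \cite{purbhoo, KP} for extensions.

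Our proof is short. A failure of transversality is a linear relation among conormal vectors. We integrate this relation to a polynomial curve of flag configurations along which consecutive flags move rigidly, in the manner of the bending flows of Kapovich and Millson \cite{KM}. An estimate of continued fraction type then shows that no such curve passes through our flags. Because the argument works in all characteristics at once, the solutions form an \'etale cover of $\Spec \Z((q))$, and Minkowski's theorem forces this cover to split. The coordinates we use are familiar from cluster theory \cite{FG, SW}, and the idea that a cluster chamber meets no affine line was suggested by the scattering diagrams of \cite{GHKK}. No results from that theory are needed.

We do not reach arbitrary Schubert problems on complete flag varieties, and we obtain no new combinatorial rule for the intersection numbers. In type $A$ such a rule was found in \cite{HY}, also by means of valuations. The ramified solutions that occur there suggest that our second theorem requires some restriction on the problem.

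The flags are defined in section~\ref{sec:flags}, where we state the two theorems and apply them to quiver coefficients. Transversality is proved in section~\ref{sec:bending} and integrality in section~\ref{sec:minkowski}. Section~\ref{sec:secant} shows that in type $A$ one may also use the columns of a Vandermonde matrix, and derives an explicit form of the Gieseker--Petri theorem.

\section{The explicit flags}
\label{sec:flags}

We regard $G$ as a group scheme over $\Z$, with maximal torus $T$ and opposite Borel subgroups $B = TU$ and $B^- = TU^-$. Standard facts about root subgroups, Weyl modules, and Schubert schemes can be found in \cite{jantzen}. Let $\kappa \in \{1,2,3\}$ be the ratio of the squared lengths of a long and a short root, so that $\kappa = 1$ in types $A$, $D$, $E$. For each simple root $\alpha_i$ we have the coroot $\alpha_i^\vee$, the fundamental weight $\omega_i$, and the homomorphism $\varphi_i$. The images of the upper and lower unipotent matrices with entry $a$ are denoted $x_i(a)$ and $x_{-i}(a)$. Set
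\[
  c_i(t) = \varphi_i\!\begin{pmatrix} 1 & -t^{-1} \\ t & 0 \end{pmatrix}
  = x_{-i}(t)\, x_i(-t^{-1}) \,.
\]

Let $w_0$ be the longest element of the Weyl group and $N$ its length. Fix $m \geq 2$, put $L = (m-2)N$, and let $(i_1,\dots,i_L)$ be a concatenation of $m-2$ reduced words for $w_0$, which we call \emph{blocks}. Given invertible parameters $q_1,\dots,q_L$, define
\begin{equation} \label{eqn:tq}
  t_k = \prod_{l \leq k,\ i_l = i_k} q_l \,.
\end{equation}
Our flags are $g_1B,\dots,g_mB$, where $g_m$ is a representative of $w_0$ and
\[
  g_k = c_{i_1}(t_1)\, c_{i_2}(t_2) \cdots c_{i_{(k-1)N}}(t_{(k-1)N})
  \qquad \text{for } 1 \leq k \leq m-1 \,.
\]
We write $U_k = g_k U g_k^{-1}$, so $U_1 = U$ and $U_m = U^-$. In the special case $t_k = q^k$ of (\ref{eqn:intro}), each $q_k$ is a positive power of $q$.

A \emph{problem} is a list $(\Omega_1,\dots,\Omega_m)$ of smooth, locally closed, $B$-stable subvarieties of $X = G/P$. We consider two kinds.

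For the first kind, define the \emph{level} of a root to be the sum of its coefficients on the simple roots outside the Levi subgroup of $P$. For $j \geq 1$ let $d_j(w)$ be the number of roots $\alpha$ of level at least $j$ such that $w\alpha > 0$. A list of Schubert cells $\Omega_k = Bw_kP/P$ is called \emph{graded} if
\begin{equation} \label{eqn:graded}
  d_j(w_1) + \dots + d_j(w_m) \geq d_j(1) \qquad \text{for all } j \geq 2 \,.
\end{equation}
If $X$ is cominuscule then no root has level two or more, so every list of cells is graded. A list is Levi-movable \cite{BK} if the nilradical of $P$ is the direct sum of general Levi translates of the conormal spaces of the $w_k^{-1}\Omega_k$ at the base point. The Levi subgroup preserves levels, so in this case (\ref{eqn:graded}) holds with equality.

For the second kind, let $G = \SL_n$ and let $X = \Fl(D;n)$ be the variety of flags $(F_a)_{a \in D}$. Suppose that $\Omega_k$ is the inverse image of a Schubert cell in $\Fl(D_k;n)$, for some non-empty $D_k \subset D$. Write $D' \leq D''$ when $\max D' \leq \min D''$. The problem is called \emph{unimodal} if for some $p$ we have
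\[
  D_1 \leq \dots \leq D_p \qquad \text{and} \qquad D_{p+1} \geq \dots \geq D_m \,.
\]
Nothing is assumed about how the two chains compare. In particular, the last condition is arbitrary when $p = m-1$.

A problem is \emph{admissible} if it is graded or unimodal. Each closure $\wb\Omega_k$ is a union of strata of the same form as $\Omega_k$, and a problem stays admissible when $\Omega_k$ is replaced by one of these strata. This is clear in the unimodal case. In the graded case, $d_j(w)$ is the dimension of the intersection of $\operatorname{Lie} U$ with a varying conjugate of a fixed $P$-stable subspace, so it can only increase on the boundary of a cell.

Smooth subvarieties \emph{meet transversally} if their conormal spaces are linearly independent at every common geometric point. In particular they are disjoint when the codimensions add up to more than $\dim X$.

\begin{thm} \label{thm:trans}
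  Let $K$ be a field with a non-archimedean absolute value in which $\kappa \neq 0$, and let $q_1,\dots,q_L \in K$ satisfy $0<|q_k|<1$. Then $g_1\Omega_1,\dots,g_m\Omega_m$ meet transversally for every admissible problem.
\end{thm}

Now take the $q_k$ to be variables, and set
\[
  A = \Z[[q_1,\dots,q_L]] \,, \qquad R = A[q_1^{-1},\dots,q_L^{-1}] \,.
\]

\begin{thm} \label{thm:int}
  Let $G$ have type $A$, $D$, or $E$. Consider an admissible problem whose codimensions add up to $\dim X$, and let $c$ be its intersection number. Then the scheme $g_1\wb\Omega_1 \cap \dots \cap g_m\wb\Omega_m \subset X_R$ is a disjoint union of $c$ copies of $\Spec R$.
\end{thm}

The ring $R$ is factorial, so each solution has homogeneous coordinates in $A$.

Both proofs depend on a second set of coordinates. Put
\[
  b_i(z) = \varphi_i\!\begin{pmatrix} z & -1 \\ 1 & 0 \end{pmatrix}
  = x_i(z)\, \dot s_i \,, \qquad \text{where } \dot s_i = b_i(0) \,.
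\]
For a reduced word $(j_1,\dots,j_N)$ of $w_0$ we have
\begin{equation} \label{eqn:block}
  b_{j_1}(z_1) \cdots b_{j_N}(z_N) = x_{\beta_1}(\pm z_1) \cdots x_{\beta_N}(\pm z_N)\, \dot w_0 \,,
\end{equation}
where $\beta_1,\dots,\beta_N$ are the positive roots in some order. Thus (\ref{eqn:block}) is an isomorphism from affine $N$-space onto $U \dot w_0$.

Let $v$ be a highest weight vector of the Weyl module for $\omega_i$, and let $\Delta_i(g)$ be the coefficient of $v$ in $gv$. The function $\Delta_i$ is invariant under $U^-$ on the left and under $U$ on the right. An element $g$ lies in $U^-TU$ exactly when $\Delta_i(g) \neq 0$ for all $i$.

\begin{lemma} \label{lemma:lead}
  There is an invertible monomial change of variables from $(q_1,\dots,q_L)$ to $(z_1,\dots,z_L)$ with the following properties.

  {\rm (i)} We have $b_{i_1}(z_1) \cdots b_{i_k}(z_k) \in c_{i_1}(t_1) \cdots c_{i_k}(t_k)\, T$ for each $k$.

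  {\rm (ii)} For each $i$ there is a polynomial $F_i \in \Z[q_1,\dots,q_L]$ with constant term $1$ such that
  \[
    \Delta_i\big( b_{i_1}(z_1) \cdots b_{i_L}(z_L) \big) = F_i(q_1,\dots,q_L) \prod_{i_k = i} z_k \,.
  \]
\end{lemma}
\begin{proof}
  Set $h_k = \alpha_{i_1}^\vee(z_1) \cdots \alpha_{i_k}^\vee(z_k)$ and $t_k = z_k^{-1}\, \alpha_{i_k}(h_{k-1})^{-1}$. This monomial substitution and (\ref{eqn:tq}) are triangular with diagonal exponents $\pm 1$, so they are invertible. The factorization $b_i(z) = x_{-i}(z^{-1})\, \alpha_i^\vee(z)\, x_i(-z^{-1})$ gives $h_{k-1}\, b_{i_k}(z_k) = c_{i_k}(t_k)\, h_k$. By induction,
  \[
    b_{i_1}(z_1) \cdots b_{i_k}(z_k) = c_{i_1}(t_1) \cdots c_{i_k}(t_k)\, h_k \,.
  \]
  This proves (i). It also gives the identity in (ii) with $F_i = \Delta_i(c_{i_1}(t_1) \cdots c_{i_L}(t_L))$, because $\omega_i(h_L) = \prod_{i_k=i} z_k$.

  Expand each $c_{i_k}(t_k)$ in divided powers of the Chevalley generators. Then $F_i$ becomes a sum of integer multiples of monomials, one for each vector
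  \[
    f_{i_1}^{(\mu_1)} e_{i_1}^{(\nu_1)} \cdots f_{i_L}^{(\mu_L)} e_{i_L}^{(\nu_L)}\, v \,.
  \]
  The monomial is $\prod t_k^{\mu_k - \nu_k} = \prod q_k^{\lambda_k}$, where $\lambda_k$ is the sum of $\mu_l - \nu_l$ over all $l \geq k$ with $i_l = i_k$. Just after $e_{i_k}^{(\nu_k)}$ has been applied, the weight differs from $\omega_i$ by a vector whose coefficient on $\alpha_{i_k}$ is $\mu_k - \lambda_k$. Since $\omega_i$ is the highest weight, a non-zero term has $\lambda_k \geq \mu_k \geq 0$ for all $k$. So $F_i$ is a polynomial. If every $\lambda_k$ vanishes, then so does every $\mu_k$, and hence every $\nu_k$. The constant term is therefore $1$.
\end{proof}

By part (i) and (\ref{eqn:block}), a general $m$-tuple of flags is $G$-equivalent to $(g_1B,\dots,g_mB)$ for some values of the $q_k$.

We can now treat the quiver coefficients $c_\lambda(r)$ of \cite{BF}.

\begin{cor} \label{cor:quiver}
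  Every quiver coefficient is the intersection number of a unimodal problem. It is therefore the number of flags over $\Z((q))$, or over $\F_2((q))$, that satisfy Schubert conditions relative to the flags of {\rm (\ref{eqn:intro})}.
\end{cor}
\begin{proof}
  Let $w$ be a permutation with descents in $D = \{a_1 < \dots < a_p\}$, and put $a_0 = 0$. Its Schubert polynomial has a unique expansion
  \[
    \Schub_w = \sum_\mu c_{w,\mu}\, s_{\mu^1}(x^1) \cdots s_{\mu^p}(x^p) \,,
  \]
  where $x^k$ is the set of variables $x_j$ with $a_{k-1} < j \leq a_k$. Every quiver coefficient is one of the numbers $c_{w,\mu}$ \cite{BSY}. For large $n$, the polynomial $\Schub_w$ represents a Schubert class on $\Fl(D;n)$, with $x^k$ the Chern roots of $(F_{a_k}/F_{a_{k-1}})^*$.

  This variety is a tower of Grassmann bundles. Let $\pi$ be one step, with tautological sequence $0 \to S \to E \to Q \to 0$ and with $S$, $Q$ of ranks $e$, $f$. The Gysin formula \cite{FP} reads
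  \[
    \pi_*\big( s_\mu(S^*)\, s_\nu(Q^*) \big) = s_{(\mu_1 - f, \dots, \mu_e - f,\, \nu_1, \dots, \nu_f)}(E^*) \,.
  \]
  If $\mu_1 \leq f$ and $\nu_1 \leq e$, then the alternant on the right has exponents $\mu_j + e - j$ and $\nu_j + f - j$, all smaller than $e+f$. It vanishes unless $\nu$ is the transposed complement $\mu^\vee$ of $\mu$ in the $e \times f$ rectangle, and $\pi_*(s_\mu(S^*)\, s_{\mu^\vee}(Q)) = 1$.

  Pushing forward one step at a time, we see that $c_{w,\mu}$ is the intersection number of $\Schub_w$ with the classes $s_{(\mu^k)^\vee}(\mathbb C^n/F_{a_k})$. The $k$'th of these is a Schubert class from $\Gr(a_k,n)$, and the sequence $\{a_1\},\dots,\{a_p\},D$ is unimodal. Now apply Theorem~\ref{thm:int}.
\end{proof}

\section{Proof of transversality using bending}
\label{sec:bending}

In this section $K$ and the $q_k$ are as in Theorem~\ref{thm:trans}. After extending the absolute value, we may assume that $K$ is algebraically closed.

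A \emph{bending} is a list of elements $u_k \in U_k(K[s])$ such that $u_k(0) = 1$ and
\[
  u_1(s)\, u_2(s) \cdots u_m(s) = 1 \,.
\]
It is \emph{trivial} if $u_k = 1$ for all $k$. To explain the name, think of the flags as the vertices of a polygon. Moving the side from vertex $k$ to vertex $k+1$ by $u_1 \cdots u_k$ keeps the polygon closed.

\begin{prop} \label{prop:rigid}
  Every bending is trivial.
\end{prop}
\begin{proof}
  Let $z_1,\dots,z_L \in K^*$ correspond to the $q_k$ under Lemma~\ref{lemma:lead}. Let $\gamma_k$ be the product of the factors $b_{i_l}(z_l)$ in the $k$'th block, and set $p_k = \gamma_1 \cdots \gamma_{k-1}$. For $k < m$ we have $p_k \in g_kT$, so $u_k = p_k a_k p_k^{-1}$ with $a_k \in U(K[s])$. The defining equation of a bending becomes
  \begin{equation} \label{eqn:bend}
    (a_1\gamma_1)(a_2\gamma_2) \cdots (a_{m-2}\gamma_{m-2}) = u_m^{-1}\, p_{m-1}\, a_{m-1}^{-1} \,.
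  \end{equation}
  By (\ref{eqn:block}), the left side equals $b_{i_1}(z_1(s)) \cdots b_{i_L}(z_L(s))$ for polynomials $z_l(s)$ with $z_l(0) = z_l$. On the right side we have $u_m \in U^-$ and $a_{m-1} \in U$. Applying $\Delta_i$ therefore gives
  \begin{equation} \label{eqn:const}
    F_i(q_1(s),\dots,q_L(s))\, Z_i(s) = \delta_i \,, \qquad Z_i(s) = \prod_{i_l = i} z_l(s) \,,
  \end{equation}
  where $\delta_i = \Delta_i(p_{m-1})$ is a constant and each $q_k(s)$ is a Laurent monomial in the $z_l(s)$.

  Suppose that some $z_l(s)$ is not constant. Among the roots of all these polynomials, choose a root $s_0$ of smallest absolute value $\rho > 0$. The Gauss norm $\| \sum y_j s^j \| = \max |y_j| \rho^j$ extends to a non-archimedean absolute value on $K(s)$. No $z_l(s)$ has a root of absolute value less than $\rho$, so $\|z_l(s)\| = |z_l|$. It follows that $\|q_k(s)\| = |q_k| < 1$. Lemma~\ref{lemma:lead} now shows that the first factor in (\ref{eqn:const}) differs from $1$ by an element of norm less than one. Hence
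  \[
    \| Z_i - \delta_i \| < \| Z_i \| = |\delta_i| \qquad \text{for all } i \,.
  \]
  Choose $i$ such that $Z_i(s_0) = 0$. Then $|\delta_i| = |Z_i(s_0) - \delta_i| \leq \|Z_i - \delta_i\|$, a contradiction.

  So every $z_l(s)$ is constant, which means that $u_1 = \dots = u_{m-2} = 1$. Lemma~\ref{lemma:lead} also shows that every $\delta_i$ is non-zero, so $p_{m-1} \in U^-TU$. The groups $U_{m-1}$ and $U_m$ then intersect trivially, and $u_{m-1} u_m = 1$ forces $u_{m-1} = u_m = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
  Suppose that transversality fails at a point $x$. By Proposition~\ref{prop:rigid} it suffices to construct a non-trivial bending.

  Let $Q$ be the stabilizer of $x$ and $V$ its unipotent radical. Write $\fv$ and $\fu_k$ for the Lie algebras of $V$ and $U_k$. Normalize the invariant form on $\operatorname{Lie} G$ so that short coroots have squared length $2$. This form is defined over $\Z$, and it pairs opposite Chevalley root vectors to $1$ or $\kappa$. It thus identifies the cotangent space of $X$ at $x$ with $\fv$. Using the root spaces of a maximal torus of $Q \cap g_kBg_k^{-1}$, we see that the Schubert cell $U_k\, x$ has conormal space
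  \[
    \fs_k = \fu_k \cap \fv \,.
  \]

  Assume first that the problem is unimodal, and let $x = (F_a)$. Apply the last formula on each $\Fl(D_k;n)$. We obtain matrices $n_k \in \fu_k$, not all zero, such that $n_1 + \dots + n_m = 0$. Moreover $n_k$ vanishes on $F_{\min D_k}$ and has image in $F_{\max D_k}$. Thus $n_l n_k = 0$ for $k < l \leq p$, and $n_k n_l = 0$ for $p < k < l$. Consequently
  \[
    (1 - sn_p) \cdots (1 - sn_1) = 1 - s \sum_{k \leq p} n_k = 1 + s \sum_{k > p} n_k = (1 + sn_{p+1}) \cdots (1 + sn_m) \,.
  \]
  Set $u_k = (1 - sn_k)^{-1}$ for $k \leq p$ and $u_k = 1 + sn_k$ for $k > p$. These are polynomials in $s$, since the $n_k$ are nilpotent, and they form a non-trivial bending.

  Assume next that the problem is graded. Let $V = V^1 \supset V^2 \supset \cdots$ be the filtration by level. Each $V^j$ is normal in $Q$, and $V^j/V^{j+1}$ is central in $V/V^{j+1}$. The root subgroups of a maximal torus of $Q$ identify $V^j/V^{j+1}$ with the vector space $\gr^j \fv$. A one-parameter subgroup of the center of $Q/V$ acts on this space by a non-trivial character. The action of $Q$ commutes with it and is therefore linear. Since the maximal tori of $Q$ are conjugate, the identification does not depend on the torus.

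  Give $\fs_k$ the induced filtration. By using a torus in $Q \cap g_kBg_k^{-1}$, we can lift any element of $\gr^j \fs_k \otimes sK[s]$ to an element of $(U_k \cap V^j)(K[s])$ that equals $1$ at $s = 0$.

  The sum map $\bigoplus_k \fs_k \to \fv$ is not injective, so at least one of the maps
  \[
    \sigma_j : \bigoplus_k \gr^j \fs_k \longrightarrow \gr^j \fv
  \]
  is not injective. Let $j$ be the largest such index. The maps $\sigma_i$ with $i > j$ are injective. Their sources have total dimension $\sum_k d_{j+1}(w_k)$, and their targets have total dimension $d_{j+1}(1)$. By (\ref{eqn:graded}) they are all bijective.

  Choose a non-zero element $(n_1,\dots,n_m)$ in the kernel of $\sigma_j$, and let $u_k$ be a lift of $sn_k$. Then $u_1 \cdots u_m$ lies in $V^{j+1}(K[s])$. Suppose that this product lies in $V^i(K[s])$ for some $i > j$. Its class in $\gr^i \fv \otimes sK[s]$ can be written as $-\sum_k n'_k$ with $n'_k \in \gr^i \fs_k \otimes sK[s]$. Multiply each $u_k$ by a lift of $n'_k$. By centrality the new product lies in $V^{i+1}(K[s])$, and the class of $u_k$ modulo $V^{j+1}$ is still $sn_k$. After finitely many steps we have a non-trivial bending.
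\end{proof}

\section{Proof of integrality using Minkowski's theorem}
\label{sec:minkowski}

The following fact is known to arithmetic geometers as a consequence of Abhyankar's lemma. We give a direct argument.

\begin{prop} \label{prop:split}
  Every finite \'etale $R$-algebra is a product of copies of $R$.
\end{prop}
\begin{proof}
  Let $S$ be such an algebra. As $R$ is a regular domain, we may assume that $S$ is a domain. The integral closure $C$ of $A$ in $S$ is a normal domain, finite over $A$. We claim that $C$ is unramified at each prime of height one. Only the primes over the ideals $(q_k)$ need attention.

  Fix $k$. The derivation $\theta = q_k\, \partial/\partial q_k$ extends uniquely to $S$, since $S$ is \'etale. Let $A_l \subset A$ be the ring of power series in the variables other than $q_l$. By the Newton--Puiseux theorem, each prime of height one over $(q_l)$ comes from an embedding of $S$ into Puiseux series in $q_l$, with coefficients in a finite extension of the fraction field of $A_l$. On such series $\theta$ acts term by term and does not decrease the order. Hence $\theta$ preserves the localizations of $C$ at all primes of height one, and so $\theta(C) \subset C$.

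  Let $\mathfrak p$ be a prime of height one over $(q_k)$, with ramification index $e$. The quotient $M = \mathfrak p/\mathfrak p^{(2)}$ by the second symbolic power is a non-zero, finitely generated, torsion-free $A_k$-module. An element of $\mathfrak p$ has an expansion $a\, q_k^{1/e} + \cdots$ with $\theta(a) = 0$. So $\theta$ induces an $A_k$-linear endomorphism of $M$ such that $e\theta = 1$. It follows that $1/e$ is integral over $A_k$, whence $e = 1$. The residue field has characteristic zero, and the claim is proved.

  By purity of the branch locus \cite[X.3.1]{SGA1}, the algebra $C$ is \'etale over $A$. Then $C/(q_1,\dots,q_L)$ is finite and \'etale over $\Z$, so by Minkowski's theorem it is a product of copies of $\Z$. Since $A$ is complete, the idempotents lift, and $C = A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
  The flags are defined over $\Z[q_1^{\pm 1},\dots,q_L^{\pm 1}]$. Call a point of the spectrum of this ring \emph{bad} if some list of strata of the varieties $g_k\wb\Omega_k$ fails to meet transversally over it. The bad points form a constructible set. Let $Y$ be its closure in $\Spec \Z[q_1,\dots,q_L]$.

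  Suppose that $Y$ contains a point $y$ at which all the $q_k$ vanish. Then $y$ is a specialization of a generic point $\eta$ of $Y$, and $\eta$ is bad. The residue field of $\eta$ has a discrete valuation centered at $y$. For the associated absolute value we have $0<|q_k|<1$ for all $k$, which contradicts Theorem~\ref{thm:trans}. Therefore the ideal of $Y$ and the ideal $(q_1,\dots,q_L)$ generate the unit ideal. In other words, some polynomial $\Phi \in \Z[q_1,\dots,q_L]$ with constant term $1$ vanishes at all bad points.

  Set $R_0 = \Z[q_1^{\pm 1},\dots,q_L^{\pm 1},\Phi^{-1}]$ and let $Z \subset X_{R_0}$ be the intersection of the schemes $g_k\wb\Omega_k$. No point of $Z$ lies in a boundary stratum, because the codimensions would then add up to more than $\dim X$. Each $\Omega_k$ is smooth over $\Z$. Near any of its points, $Z$ is thus cut out of $X_{R_0}$ by $\dim X$ equations with invertible Jacobian. So $Z$ is \'etale over $R_0$. It is also proper, hence finite, and its generic fiber shows that its degree is $c$.

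  The polynomial $\Phi$ is a unit in $A$. We can therefore pull $Z$ back to $R$, where it splits by Proposition~\ref{prop:split}.
\end{proof}

\begin{cor}
  In the situation of Theorem~\ref{thm:int}, the problem has $c$ distinct solutions over any complete non-archimedean field in which $0<|q_k|<1$ for all $k$. It has $c$ distinct real solutions whenever the $q_k$ are sufficiently small non-zero real numbers, of arbitrary signs.
\end{cor}
\begin{proof}
  In the first case the series in $R$ converge. For the second, the solutions give $c$ homomorphisms from the coordinate ring of $Z$ to $R$. Their values are algebraic over $\Q(q_1,\dots,q_L)$, and algebraic power series converge near the origin. We get $c$ different holomorphic sections of the covering $Z$ over a product of small punctured discs. These sections are disjoint, and they are real at real points.
\end{proof}

\begin{remark}
  The hypotheses on $\kappa$ cannot be dropped. In characteristic two, all tangent hyperplanes of a smooth three-dimensional quadric pass through its nucleus. Three general Schubert divisors then meet in one point of multiplicity two.
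\end{remark}

\section{Secant flags}
\label{sec:secant}

The flags entered the proofs above only through Proposition~\ref{prop:rigid}. In type $A$ we now verify this proposition for a second family. The result is a non-archimedean counterpart of the secant conjecture of \cite{secant}, and it covers intersections of every dimension.

Let $G = \SL_n$. For this section we put $L = mn$ and
\[
  t_j = q_1 q_2 \cdots q_j \,, \qquad v_j = (1, t_j, \dots, t_j^{n-1}) \qquad (1 \leq j \leq L) \,.
\]
The $k$'th \emph{secant flag} is spanned by the initial segments of the $k$'th block of vectors $v_{(k-1)n+1},\dots,v_{kn}$.

\begin{thm} \label{thm:secant}
  Theorems~\ref{thm:trans} and~\ref{thm:int} hold for the secant flags.
\end{thm}
\begin{proof}
  The differences $t_a - t_b$ are units in $R$, so they may be inverted throughout the proof of Theorem~\ref{thm:int}. It remains to show that every bending is trivial when $K$ is algebraically closed and $|t_1| > \dots > |t_L| > 0$.

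  Apply $u_1 \cdots u_k$ to the vectors of the $k$'th block, and let $p_I(s)$ be the maximal minors of the resulting $n \times L$ matrix. Each $u_k$ fixes the wedge product of any initial segment of the $k$'th block, and $u_1 \cdots u_m = 1$. Hence $p_I(s)$ is constant when $I$ is a cyclic interval. We will show that all $p_I(s)$ are constant. Since the last block does not move, this implies that no vector moves, so the bending is trivial.

  Suppose otherwise. Rescale $s$ so that $1$ is a root of smallest absolute value among the roots of all the $p_I$. Each $p_I(s)/p_I(0)$ then has coefficients in the valuation ring. Let $d(I) \geq 0$ be the degree of its reduction modulo the maximal ideal. At least one $d(I)$ is positive.

  Let $a < a+1 < b < b+1$ be indices outside a set $S$ of size $n-2$. In the Pl\"ucker relation
  \[
    p_{S,a,b}\, p_{S,a+1,b+1} = \pm\, p_{S,a,b+1}\, p_{S,a+1,b} \pm p_{S,a,a+1}\, p_{S,b,b+1} \,,
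  \]
  the ratio of the last term to the left side at $s = 0$ has absolute value
  \[
    \left| \frac{(t_a - t_{a+1})(t_b - t_{b+1})}{(t_a - t_b)(t_{a+1} - t_{b+1})} \right| = \left| \frac{t_b}{t_{a+1}} \right| < 1 \,.
  \]
  The last term therefore disappears on reduction, and
  \[
    d(S,a,b) + d(S,a+1,b+1) = d(S,a,b+1) + d(S,a+1,b) \,.
  \]

  Identify the sets $I$ with the Young diagrams in an $n \times (L-n)$ rectangle. The identity says that the change in $d$ caused by adding a box depends only on that box. The cyclic intervals are the diagrams made of full rows or of full columns, and $d$ vanishes on them. So $d(\lambda)$ is a sum of weights attached to the boxes of $\lambda$. If $\lambda$ consists of full rows and $\mu$ of full columns, then
  \[
    d(\lambda \cap \mu) + d(\lambda \cup \mu) = d(\lambda) + d(\mu) = 0 \,.
  \]
  Since $d$ is non-negative, it vanishes on every rectangular diagram. All weights are then zero, a contradiction.
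\end{proof}

\begin{example}
  Take $n = m = 4$ and $t_j = q^j$, and consider the lines that meet the four lines of the secant flags. Let $[kl]$ be the Vandermonde determinant of the four vectors spanning the $k$'th and $l$'th lines. Then
  \[
    \xi = \frac{[12][34]}{[13][24]} = q^{16} + \cdots \,, \qquad
    \eta = \frac{[14][23]}{[13][24]} = 1 - q^3 + \cdots \,.
  \]
  The two solutions are defined over $\Q(q,\sqrt{1 - 4y})$, where $y = \xi\eta/(1 - \xi - \eta)^2$ lies in $q^{10}\Z[[q]]$. The square root has integer coefficients because the Catalan numbers are integers.
\end{example}

Theorem~\ref{thm:secant} also gives explicit general instances of the degeneracy loci of Brill--Noether theory. Over $\Q$ one may take $a_j = 2^j$ in the next statement.

\begin{cor}
  Let $g \geq 2$, and let $a_1,\dots,a_{2g}$ be elements of a non-archimedean field such that $|a_1| > \dots > |a_{2g}| > 0$. Let $C$ be the nodal curve obtained from the projective line by identifying $a_{2k-1}$ with $a_{2k}$ for each $k$. Then for $0 \leq r < d$, the scheme $G^r_d(C)$ of linear series on line bundles is either empty or smooth of pure dimension $g - (r+1)(g-d+r)$.
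\end{cor}
\begin{proof}
  Place the points $a_j$ on the rational normal curve of degree $d$, and let $\ell_k$ be the chord through $a_{2k-1}$ and $a_{2k}$. Over the algebraic closure we can rescale the $a_j$ and insert further points, so that $\ell_k$ belongs to the $k$'th secant flag.

  A line bundle of degree $d$ on $C$ amounts to a point $y_k$ on each chord $\ell_k$, different from its two end points. A linear series on this bundle amounts to a point $F \in \Gr(d-r,d+1)$ that contains all the $y_k$. So $G^r_d(C)$ is open in the fiber product over the Grassmannian of the smooth varieties $Y_k = \{ (F,y) : y \in \ell_k \cap F \}$.

  The map from $Y_k$ to the Grassmannian is equivariant for the stabilizer of the $k$'th flag. The image of its differential therefore contains the tangent space of the Schubert cell through $F$. By Theorem~\ref{thm:secant} these maps are transverse. The fiber product is thus smooth of dimension $(r+1)(d-r) - rg$, which is the stated number.
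\end{proof}

\end{document}
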